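\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\inv}{^{-1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\co}{^{\mathrm c}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A short proof of the Stallings type theorem\\
for quasi-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hamann, Lehner, Miraftab and R\"uhmann showed that connected locally finite
quasi-transitive graphs with at least two ends split as tree amalgamations.
We give a short proof of this from first principles.
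Every pair of vertices receives a weight that decays exponentially with its
distance. Among the partitions of the vertex set into two infinite sets, one
separates the least total weight, and a single identity shows that it is nested
with all its images. The splitting is read off from these images.
\end{abstract}

\section{Introduction}

By a theorem of Stallings~\cite{Stallings}, a finitely generated group with at
least two ends splits over a finite subgroup.
Hamann, Lehner, Miraftab and R\"uhmann~\cite{HLMR} carried this over to graphs,
with Mohar's tree amalgamations~\cite{Mohar} in the place of amalgamated
products and HNN-extensions. (These are defined in Section~\ref{sec_TA}.)

\begin{thm}{\rm\cite[Theorem 1.1]{HLMR}}\label{thm_intro}
Let $G$ be a connected, locally finite, quasi-transitive graph with at least two
ends. Then $G$ can be written as a non-trivial tree amalgamation $G_1\ast G_2$
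of finite adhesion in which $G_1$ and $G_2$ are again connected, locally finite
and quasi-transitive.
\end{thm}

The purpose of this paper is to give a simpler proof of this theorem, in the
stronger form that also controls the group actions (Theorem~\ref{thm_main}).
The only result about infinite graphs that we assume is that every infinite
connected locally finite graph contains a ray.

The difficulty in Theorem~\ref{thm_intro} is to separate two ends in a way that
does not cross its own images under automorphisms.
In~\cite{HLMR} this is taken from the canonical tree-decompositions of Carmesin,
Hamann and Miraftab~\cite{CHM}.
One could instead use Dunwoody's theorem on edge cuts~\cite{Dunwoody82}, whose
shortest proof known to us is Kr\"on's~\cite{Kroen}.
He first minimises the number of edges in a cut and then the number of minimum
cuts that cross it. A finiteness theorem of Thomassen and
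Woess~\cite[Proposition 4.1]{TW} is needed to see that the second number is
finite, and a case analysis of how a third cut meets the corners of two others
is needed to see that it drops under uncrossing.

Our main tool is the real number
\[
w(A)=\sum_{x\in A,\ y\notin A}q^{d(x,y)}
\]
for a small constant $q>0$, which we minimise just once.
This is the cut function of a complete graph with positive weights, so uncrossing
strictly decreases it, and a limit argument shows that the minimum is attained.
The finiteness theorem, the case analysis and the second minimisation all
disappear. In return we use local finiteness and quasi-transitivity, which
Theorem~\ref{thm_intro} provides but which Dunwoody and Kr\"on do not need.

The closest precursor is Bergman's norm~\cite{Bergman}, see also
Bowditch~\cite{Bowditch} and Dicks~\cite{Dicks}, and the idea of forcing
nestedness by counting long-range connections across a cut comes from there.
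That norm records for every $n$ the number of paths of length~$n$ that start
in~$A$ and end outside it. These sequences are compared lexicographically, and
minimisers are supplied by a well-ordering theorem.
What we contribute is the replacement of this by one convergent sum together with
the short existence proof in Lemma~\ref{lem_exists}.
A real-valued energy is also minimised in Gromov's proof of Stallings' theorem by
harmonic functions, see Kapovich~\cite{Kapovich}.

Section~\ref{sec_cuts} contains the argument just described.
In Section~\ref{sec_TD} we turn the resulting cuts into a tree-decomposition, and
in Section~\ref{sec_TA} we turn that into a tree amalgamation. These two sections
shorten known constructions, which we credit as we go.
Stallings' theorem is deduced in Section~\ref{sec_app}.

\section{Preliminaries}

Graphs are simple. A \emph{ray} is a one-way infinite path. Two rays belong to
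the same \emph{end} if, whenever finitely many vertices are deleted, they have
tails in a common component.
An action of a group on a graph is \emph{quasi-transitive} if it has finitely
many orbits on the vertices.

Throughout, $G$ is a connected locally finite graph with at least two ends, and
$\Gamma$ is a group that acts quasi-transitively on~$G$.
We write $V$ for the vertex set of~$G$, which is countable, $d$ for the distance
in~$G$, and $\Delta$ for the maximum degree, which is finite.
For $A\sub V$ let $A\co=V\sm A$, let $\delta A$ be the set of edges between $A$
and~$A\co$, and let $\partial A$ be the set of end vertices of these edges.
We say that $A$ \emph{splits} a set $X\sub V$ if $X$ meets both $A$ and~$A\co$.
Two sets $C,D\sub V$ are \emph{nested} if one of $C\cap D$, $C\cap D\co$,
$C\co\cap D$ and $C\co\cap D\co$ is empty.

A \emph{tree-decomposition} $(T,\Vcal)$ of~$G$ consists of a tree~$T$ and a
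family $\Vcal=(V_t)_{t\in V(T)}$ of subsets of~$V$, its \emph{parts}, with two
properties: for every $v\in V$ the nodes $t$ with $v\in V_t$ span a non-empty
subtree~$T_v$, and $T_u$ meets $T_v$ whenever $uv\in E(G)$.
The \emph{adhesion set} of an edge $st$ of~$T$ is $V_s\cap V_t$.
The decomposition \emph{distinguishes ends} if some finite adhesion set separates
two ends of~$G$ that lie on different sides of the corresponding edge of~$T$.
It is \emph{$\Gamma$-invariant} if $\Gamma$ acts on~$T$ so that
$\gamma V_t=V_{\gamma t}$ for all $\gamma$ and~$t$.
We then write $\Gamma_t$ for the stabiliser of the node~$t$.

\section{Lightest cuts}\label{sec_cuts}

A \emph{cut} is a set $A\sub V$ such that $A$ and $A\co$ are infinite and
$\delta A$ is finite.
Cuts exist: if a finite set $S$ separates two ends, then every infinite component
of $G-S$ is one.

Set $q=1/(2\Delta)$. At most $\Delta^n$ vertices have distance $n$ from a given
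vertex, so
\begin{equation}\label{eq_sum}
\sum_{y\in V}q^{d(x,y)}\le 2\qquad\text{for all }x\in V.
\end{equation}
For $X,Y,A\sub V$ we define
\[
w(X,Y)=\sum_{x\in X,\ y\in Y}q^{d(x,y)}
\qquad\text{and}\qquad
w(A)=w(A,A\co),
\]
and call $w(A)$ the \emph{weight} of~$A$.
It does not change if we replace $A$ by $A\co$ or by $\gamma A$ with
$\gamma\in\Gamma$. Moreover,
\begin{equation}\label{eq_compare}
q\,|\delta A|\le w(A)\le 4q\,|\delta A|.
\end{equation}
The first inequality is clear. For the second, note that a shortest path from
$x\in A$ to $y\notin A$ contains an edge $uv$ with $u\in A$, $v\notin A$ and
$d(x,y)=d(x,u)+1+d(v,y)$. By~\eqref{eq_sum}, the pairs that satisfy this equation
for a given edge $uv$ contribute at most $2\cdot q\cdot 2$.

So cuts have finite weight. Let $m$ be the infimum of their weights, and call a
cut \emph{lightest} if its weight is~$m$.

\begin{lemma}\label{lem_exists}
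There is a lightest cut.
\end{lemma}

\begin{proof}
Take cuts $A_n$ with $w(A_n)\to m$.
Each $\delta A_n$ is non-empty, and $\Gamma$ has finitely many orbits on ordered
pairs of adjacent vertices. After moving the $A_n$ by elements of~$\Gamma$ and
passing to a subsequence, we thus have an edge $xy$ with $x\in A_n$ and
$y\notin A_n$ for all~$n$.
As $V$ is countable, we may pass to a further subsequence that converges
pointwise to a set~$A$: every finite $F\sub V$ satisfies $A_n\cap F=A\cap F$ for
all large~$n$.
Then $w(A\cap F,A\co\cap F)\le m$ for every finite~$F$. Hence $w(A)\le m$, and
$\delta A$ is finite by~\eqref{eq_compare}.
It remains to show that $A$ and $A\co$ are infinite.

Suppose that $A$ is finite. For large~$n$ we have $A\sub A_n$, and $A_n\sm A$ is
a cut of weight
\[
w(A_n\sm A)=w(A_n)-w(A,A_n\co)+w(A,A_n\sm A).
\]
Here $w(A,A_n\co)\ge q$ because of the edge~$xy$.
The last term tends to~$0$, since $w(A,V)$ is finite by~\eqref{eq_sum} and
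$A_n\sm A$ eventually avoids every finite set.
So $w(A_n\sm A)<m$ for large~$n$, which contradicts the definition of~$m$.
The same argument for the cuts $A_n\co$ shows that $A\co$ is infinite.
\end{proof}

\begin{lemma}\label{lem_nested}
Any two lightest cuts are nested.
\end{lemma}

\begin{proof}
Let $C$ and $D$ be lightest cuts.
If $C\cap D$ or $C\co\cap D\co$ is finite, then $C\cap D\co$ and $C\co\cap D$ are
both infinite. Replacing $D$ by $D\co$ if necessary, we may therefore assume that
$C\cap D$ and $C\co\cap D\co$ are infinite. Then $C\cap D$ and $C\cup D$ are
cuts. Comparing the contribution of each pair of vertices gives
\[
w(C)+w(D)=w(C\cap D)+w(C\cup D)+2\,w(C\sm D,D\sm C).
\]
The left side is $2m$, and the first two terms on the right are at least $m$
each. So $w(C\sm D,D\sm C)=0$. Since all pairs have positive weight, $C\sm D$ or
$D\sm C$ is empty.
\end{proof}

\section{From cuts to a tree-decomposition}\label{sec_TD}

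Fix a lightest cut~$A$ and an integer $r$ larger than the distance between any
two vertices of~$\partial A$. Let
\[
\Ccal=\{\gamma A,\ \gamma A\co\mid\gamma\in\Gamma\}.
\]
By Lemma~\ref{lem_nested}, any two elements of~$\Ccal$ are nested.

Every finite set $X\sub V$ is split by only finitely many $C\in\Ccal$.
To see this, enlarge $X$ so that it is connected. If $C$ splits~$X$, then
$\partial C$ meets~$X$ and so lies within distance~$r$ of~$X$. This leaves
finitely many possibilities for $\delta C$, and $\delta C$ determines
$\{C,C\co\}$ because $G$ is connected.

We first build the structure tree of~$\Ccal$. The construction is due to
Dunwoody~\cite{Dunwoody79}, see also \cite[Section II.1]{DD}, and we include its
proof.
An \emph{orientation} is a set $t\sub\Ccal$ that contains exactly one of $C$ and
$C\co$ for each $C\in\Ccal$ and has no two disjoint elements.
Every vertex $v$ defines an orientation $t_v=\{C\in\Ccal\mid v\in C\}$, and we
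have just seen that any two of these differ in only finitely many elements.
Let $T$ be the graph whose nodes are the orientations that differ from the $t_v$
in only finitely many elements, and in which $s$ and $t$ are adjacent if $t$
arises from~$s$ by exchanging a single element $C$ for~$C\co$.
We say that such an edge \emph{flips} $\{C,C\co\}$.

\begin{lemma}\label{lem_tree}
The graph $T$ is a tree. For each $C\in\Ccal$ exactly one edge $e_C$ flips
$\{C,C\co\}$, and the components of $T-e_C$ have the node sets
$\{t\mid C\in t\}$ and $\{t\mid C\co\in t\}$.
\end{lemma}

\begin{proof}
Let $s\ne t$ be nodes, and let $C$ be minimal under inclusion in the finite set
$s\sm t$. No $D\in s\sm\{C\}$ is disjoint from~$C\co$. Indeed, such a $D$ would
be a proper subset of~$C$, so $t$ would contain the disjoint sets $D$ and~$C\co$.
Exchanging $C$ for $C\co$ therefore turns $s$ into a neighbour $s'$ with
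$|s'\sm t|<|s\sm t|$. By induction, $T$ is connected.

Now let $C\in\Ccal$ be arbitrary. For $u\in C$ and $v\notin C$, some edge $st$ of
a path from $t_u$ to~$t_v$ flips $\{C,C\co\}$.
Every $D\in s\cap t$ meets both $C$ and~$C\co$. As $C$ and $D$ are nested,
$D\co$ does not. So $s\cap t$ consists of exactly those elements of~$\Ccal$ that
meet both $C$ and~$C\co$, and $st$ is determined by $\{C,C\co\}$.
It is thus the only edge between the two sets in the statement.
In particular, every edge of~$T$ is a bridge, and the lemma follows.
\end{proof}

The group $\Gamma$ acts on~$T$ with $\gamma t_v=t_{\gamma v}$ and
$\gamma e_C=e_{\gamma C}$, so it is transitive on $E(T)$.
Let $B(v)$ be the ball of radius~$r$ around $v\in V$, let $T_v$ be the smallest
subtree of~$T$ that contains $t_u$ for all $u\in B(v)$, and set
\[
V_t=\{v\in V\mid t\in V(T_v)\}.
\]
The trees $T_v$ are finite and satisfy $\gamma T_v=T_{\gamma v}$, and $t_v$ lies
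in $T_u\cap T_v$ whenever $uv\in E(G)$.
So we have defined a $\Gamma$-invariant tree-decomposition $(T,\Vcal)$ of~$G$.
The use of balls replaces the separate step in \cite[Proposition 4.1]{HLMR} that
makes adhesion sets connected. Parts are enlarged in a similar way in
\cite[Section 4]{HM}, and the argument for~\ref{it_conn} below is that of
\cite[Lemma 4.2]{HLMR}.

\begin{prop}\label{prop_TD}
The tree-decomposition $(T,\Vcal)$ has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it_adh} Its adhesion sets are finite, non-empty and connected.
\item\label{it_ends} It distinguishes ends, and no part equals~$V$.
\item\label{it_conn} Every part induces a connected graph.
\item\label{it_qt} The trees $T_v$ have bounded size, and $\Gamma_t$ acts
quasi-transitively on $G[V_t]$ for every node~$t$.
\item\label{it_stab} For every node $s$, the setwise stabiliser of $V_s$
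in~$\Gamma$ is~$\Gamma_s$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem_tree}, the edge $e_C$ lies in~$T_v$ if and only if $C$
splits~$B(v)$. So its adhesion set is
\[
S_C=\{v\in V\mid d(v,\partial C)\le r-1\}.
\]
This set is finite and non-empty. It contains a shortest path from each of its
vertices to~$\partial C$ and, by the choice of~$r$, a shortest path between any
two vertices of~$\partial C$. This shows~\ref{it_adh}.

The union of the parts $V_t$ with $C\in t$ consists of the vertices $v$ for which
$B(v)$ meets~$C$, so it is $C\cup S_C$. In particular, no part equals~$V$.
Each of the infinite graphs $G[C]$ and $G[C\co]$ has at most $|\delta C|$
components and hence contains a ray. Since $S_C$ separates tails of these two
rays, \ref{it_ends} holds.

For~\ref{it_conn}, join two vertices of~$V_t$ by a path in~$G$, and consider a
subpath $xx_1\ldots x_ny$ with $n\ge1$ that meets $V_t$ exactly in $x$ and~$y$.
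The trees $T_{x_i}$ avoid~$t$ and consecutive ones meet, so they all lie in one
component $K$ of $T-t$. Both $T_x$ and $T_y$ contain $t$ and meet~$K$, so they
contain the edge from $t$ to~$K$. Thus $x$ and $y$ lie in the adhesion set of
this edge, which is a connected subset of~$V_t$. Rerouting all such subpaths
gives a walk in $G[V_t]$.

Since $\Gamma$ has finitely many orbits on~$V$ and every $T_v$ is finite, the
$T_v$ have bounded size and $\Gamma$ has finitely many orbits on the pairs
$(v,t)$ with $v\in V_t$. If $(u,t)$ and $(v,t)$ lie in the same orbit, then an
element of~$\Gamma_t$ maps $u$ to~$v$. This shows~\ref{it_qt}.

For~\ref{it_stab}, let $X=V_s$ and suppose that $\gamma X=X$ but $\gamma s\ne s$.
The finite tree $T_X=\bigcap_{v\in X}T_v$ contains $s$ and~$\gamma s$, so $X$ is
contained in an adhesion set.
But all adhesion sets have the same size, and those of the edges at~$s$ are
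contained in~$X$. Hence the edges of~$T_X$ are precisely the edges with adhesion
set~$X$, and they include all edges at~$s$.
As $\Gamma$ is transitive on $E(T)$, the stabiliser of~$X$ acts transitively on
$E(T_X)$. So every edge of~$T_X$ contains a leaf of~$T_X$, that is, $T_X$ is a
star. The node $s$ is not a leaf of~$T$, for otherwise $X$ would be one of the
infinite sets $C\cup S_C$. Thus $s$ is the only node of degree at least~$2$
in~$T_X$ and is fixed by~$\gamma$, a contradiction.
\end{proof}

\section{Tree amalgamations}\label{sec_TA}

We recall the definitions from~\cite{HLMR} and \cite[Section 2]{HM}.
In this section, $\{i,j\}=\{1,2\}$.

Let $G_1,G_2$ be graphs and $I_1,I_2$ disjoint sets. Suppose that we are given an
\emph{adhesion set} $S_k\sub V(G_i)$ for every $k\in I_i$, and bijections
$\phi_{k\ell}\colon S_k\to S_\ell$ with $\phi_{\ell k}=\phi_{k\ell}\inv$ for all
$k\in I_i$ and $\ell\in I_j$, the \emph{bonding maps}.
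Let $T$ be a tree with bipartition classes $U_1,U_2$, and let $f$ be a labelling
of its directed edges which, for every $t\in U_i$, maps the directed edges
starting at~$t$ bijectively to~$I_i$.
Place a copy $G_t$ of~$G_i$ at every $t\in U_i$.
For every edge $tu$, with labels $k=f(t,u)$ and $\ell=f(u,t)$ say, identify each
$x\in S_k$ in~$G_t$ with $\phi_{k\ell}(x)$ in~$G_u$.
The result is the \emph{tree amalgamation} $G_1\ast_TG_2$.

The images of the copies $G_t$ form a tree-decomposition of $G_1\ast_TG_2$.
The amalgamation is \emph{non-trivial} if none of them contains all vertices, and
it \emph{distinguishes ends} if this tree-decomposition does.
It has \emph{finite adhesion} if the sets $S_k$ are finite, and \emph{finite
identification length} if the subtrees $T_v$ of this tree-decomposition have
bounded diameter.

Now let a group $\Gamma_i$ act on~$G_i$ for $i=1,2$, and consider the following
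conditions for both values of~$i$.
\begin{enumerate}
\item[(R)] For every $\gamma\in\Gamma_i$ there is a permutation $\pi$ of~$I_i$
such that for every $k\in I_i$ we have
$\phi_{k\ell}=\tau\circ\phi_{\pi(k)\ell}\circ\gamma|_{S_k}$
for some $\ell\in I_j$ and some $\tau\in\Gamma_j$ with $\tau S_\ell=S_\ell$.
\item[(C)] For all $k\in I_i$ and $\ell,\ell'\in I_j$ there is $\tau\in\Gamma_j$
with $\phi_{k\ell}=\tau\circ\phi_{k\ell'}$.
\end{enumerate}
The amalgamation is of \emph{Type 1} if (R) and (C) hold.
For \emph{Type 2} we ask that $G_1=G_2$ and $\Gamma_1=\Gamma_2$, that $I_1$ and
$I_2$ are copies of one set~$I$, and that (R) holds. We also ask for a set
$J\sub I$ that contains exactly one of the two labels of every edge of~$T$, such
that (C) holds whenever $k$ lies in one of $J$ and $I\sm J$ and both
$\ell,\ell'$ lie in the other.
An amalgamation of either type \emph{respects the actions} of $\Gamma_1$
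and~$\Gamma_2$.

\begin{remark}
We state (R) as in~\cite{HM}, where two of the authors of~\cite{HLMR} restate
the definitions and the theorem, and this is the form that we prove.
The first arXiv version of~\cite{HLMR} omits the factor~$\tau$, but its proof
needs it. Without~$\tau$, Lemma~5.4 there fails already for the two-way infinite
ladder, decomposed into its $4$-cycles, with $\gamma$ exchanging the two rails.
Theorem~\ref{thm_intro} does not involve~(R).
\end{remark}

The next lemma is a version of \cite[Lemma 5.4]{HLMR}, from which we take the
passage to a subgroup of index~$2$ and the choice of bonding maps. We simplify
the labelling by using directed edges of~$T$ as labels.

\begin{lemma}\label{lem_TA}
Let $(T,\Vcal)$ be a $\Gamma$-invariant tree-decomposition of~$G$ such that
$\Gamma$ has exactly one orbit on $E(T)$. Then there are nodes $p_1,p_2$ such
that $G$ is a tree amalgamation $G[V_{p_1}]\ast_TG[V_{p_2}]$ which respects the
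actions of $\Gamma_{p_1}$ and $\Gamma_{p_2}$ and whose tree-decomposition is
$(T,\Vcal)$.
\end{lemma}

\begin{proof}
Let $U_1,U_2$ be the bipartition classes of~$T$.
If some $\iota\in\Gamma$ reverses an edge~$e$, replace $\Gamma$ by the subgroup
that preserves $U_1$ and~$U_2$. This changes no stabiliser of a node. It also
keeps the action on $E(T)$ transitive, since $\gamma$ and $\gamma\iota$ map $e$
to the same edge and one of them lies in the subgroup.
So we may assume that no edge is reversed. Then $\Gamma$ has two orbits on the
directed edges, which we call \emph{positive} and \emph{negative}, and the
reverse $\bar k$ of a directed edge~$k$ has the sign opposite to that of~$k$.

Fix a positive edge $e=(s_1,s_2)$, where $s_i\in U_i$ without loss of generality.
If $s_1$ and $s_2$ lie in different orbits, set $p_1=s_1$ and $p_2=s_2$; this
will give Type~1. Otherwise set $p_1=p_2=s_1$; this will give Type~2.
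Let $G_i=G[V_{p_i}]$ and $\Gamma_i=\Gamma_{p_i}$, let $I_i$ be the set of
directed edges starting at~$p_i$, and let $S_k$ be the adhesion set of the
edge~$k$.
In the first case, all of $I_1$ is positive and all of $I_2$ is negative.
In the second case, $I=I_1=I_2$ contains edges of both signs, and we let $J$
consist of the positive ones.
In both cases, for every $k\in I_i$ there is some $\ell\in I_j$ of the opposite
sign.

For each $k\in I_1\cup I_2$ choose $a_k\in\Gamma$ that maps $e$ or $\bar e$
to~$k$, and set $\phi_{k\ell}=a_\ell a_k\inv|_{S_k}$. Observe that
\begin{equation}\label{eq_sign}
a_\ell a_k\inv(k)=
\begin{cases}
\ell&\text{if $k$ and $\ell$ have the same sign,}\\
\bar\ell&\text{otherwise.}
\end{cases}
\end{equation}
In particular, $\phi_{k\ell}$ is a bijection from $S_k$ to~$S_\ell$.

Condition (C) is only required when $\ell,\ell'\in I_j$ have the same sign. Then
$\tau=a_\ell a_{\ell'}\inv$ maps $\ell'$ to~$\ell$, so it lies in~$\Gamma_j$, and
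$\phi_{k\ell}=\tau\circ\phi_{k\ell'}$.
For (R), let $\gamma\in\Gamma_i$ and set $\pi(k)=\gamma k$. Given $k\in I_i$,
take $\ell\in I_j$ of the opposite sign. The equation in (R) holds for
\[
\tau=(a_\ell a_k\inv)\,\gamma\inv\,(a_{\gamma k}a_\ell\inv).
\]
By~\eqref{eq_sign}, the three factors act as
$\ell\mapsto\gamma\bar k\mapsto\bar k\mapsto\ell$.
So $\tau$ fixes~$\ell$, whence $\tau\in\Gamma_j$ and $\tau S_\ell=S_\ell$.

It remains to label~$T$. Working outwards from the root~$s_1$, we choose for
every $t\in U_i$ some $g_t\in\Gamma$ with $g_tp_i=t$, and we label the directed
edges starting at~$t$ by $f(t,u)=g_t\inv(t,u)$.
This is a bijection to~$I_i$. It preserves signs, so in the second case $J$
contains exactly one label of each edge.
We start with $g_{s_1}=1$. If $g_t$ has been chosen and $u$ is a child of~$t$,
let $k=f(t,u)$, pick $\ell\in I_j$ of the opposite sign, and set
$g_u=g_ta_ka_\ell\inv$.
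By~\eqref{eq_sign} we have $g_u\ell=g_t\bar k=(u,t)$. Hence $g_up_j=u$ and
$f(u,t)=\ell$, and
\begin{equation}\label{eq_glue}
g_u\circ\phi_{k\ell}=g_t|_{S_k}.
\end{equation}

Map each copy $G_t$ isomorphically onto $G[V_t]$ by~$g_t$.
Since $g_tS_k=V_t\cap V_u$, equation~\eqref{eq_glue} says that the
identifications along $tu$ join exactly the two copies of each vertex of
$V_t\cap V_u$.
As the trees $T_v$ are connected, two vertices are identified in the amalgamation
if and only if they are copies of the same vertex of~$G$.
Every vertex and every edge of~$G$ lies in some $G[V_t]$, so the amalgamation
is~$G$.
\end{proof}

We can now prove Theorem~\ref{thm_intro} in the stronger form of
\cite[Theorem 5.5]{HLMR} and \cite[Theorem 1.1]{HM}.

\begin{thm}\label{thm_main}
Let $G$ be a connected locally finite graph with at least two ends, and let a
group $\Gamma$ act quasi-transitively on~$G$.
Then $G$ has connected induced subgraphs $G_1,G_2$ with the following properties.
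\begin{enumerate}[label=\rm(\roman*)]
\item For $i=1,2$, the setwise stabiliser $\Gamma_i$ of~$G_i$ in~$\Gamma$ acts
quasi-transitively on~$G_i$.
\item $G$ is a non-trivial tree amalgamation $G_1\ast G_2$ of finite adhesion and
finite identification length that distinguishes ends and respects the actions of
$\Gamma_1$ and~$\Gamma_2$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem_TA} to the tree-decomposition of Section~\ref{sec_TD}, and
let $G_i=G[V_{p_i}]$. We use Proposition~\ref{prop_TD}.
By~\ref{it_stab} we have $\Gamma_i=\Gamma_{p_i}$, so the amalgamation respects
the actions of $\Gamma_1$ and~$\Gamma_2$.
It has finite adhesion by~\ref{it_adh}, and it is non-trivial and distinguishes
ends by~\ref{it_ends}. The graphs $G_i$ are connected by~\ref{it_conn}.
Finally, \ref{it_qt} shows that the identification length is finite and that
$\Gamma_i$ acts quasi-transitively on~$G_i$.
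\end{proof}

\section{Stallings' theorem}\label{sec_app}

As in~\cite{HLMR}, the theorem for groups is a consequence. We need one fact from
Bass--Serre theory~\cite[Chapter I]{Serre}: a group that acts on a tree
transitively on the edges, reversing no edge and fixing no node, is a non-trivial
amalgamated product or an HNN-extension over the stabiliser of an edge.

\begin{coro}{\rm\cite{Stallings}}
Every finitely generated group $\Gamma$ with at least two ends is a non-trivial
amalgamated product or an HNN-extension over a finite subgroup.
\end{coro}

\begin{proof}
Let $G$ be a locally finite Cayley graph of~$\Gamma$, and take $(T,\Vcal)$ from
Section~\ref{sec_TD}. Since $\Gamma$ acts freely on~$V$ and the adhesion sets are
finite and non-empty, the edges of~$T$ have finite stabilisers.
Since $\Gamma$ is transitive on~$V$ and the parts and adhesion sets are non-empty
proper subsets of~$V$, it fixes no node and no edge of~$T$.
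The fact above thus applies to~$T$ or, if some edge is reversed, to the tree
obtained by subdividing every edge once.
\end{proof}

\end{document}
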